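# Yamamoto's Kronecker limit formulas from unit squares and half-planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of all the main results of Yamamoto's paper *On Kronecker limit formulas for real quadratic fields*. These are the limit formula at $s=1$, the formulas at $s=0$, and the behaviour of Shintani's invariant under a change of signature. The analysis consists of comparing each term of a series with an integral over a unit square. The double sine formula then follows from the chain rule, and the signature rule from a change of variable in a sum over a difference of two half-planes.

## 1. Introduction

### The theorem

Let $K\subset\mathbb R$ be a real quadratic field of discriminant $D$, with conjugation $\beta\mapsto\beta'$. Let $\mathfrak C$ be a narrow ray class modulo a nonzero ideal $\mathfrak f\subseteq O_K$, and let $\zeta(s,\mathfrak C)$ be its partial zeta function. Let $\varepsilon>1$ generate the totally positive units, and let $\eta=\varepsilon^r>1$ generate those congruent to $1$ modulo $\mathfrak f$. Choose $\mu_1,\mu_2\in1+\mathfrak f$ with $\mu_1<0<\mu_1'$ and $\mu_2'<0<\mu_2$. Put $\mathfrak C_j=[(\mu_j)]$ and $\overline{\mathfrak C}=\mathfrak C\mathfrak C_1\mathfrak C_2$.

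The statement uses classical reduction theory [Z1]. Choose an integral ideal $\mathfrak a\in\mathfrak C$ and a totally positive $z\in K$ such that
$$\mathfrak b:=z\mathfrak a^{-1}\mathfrak f=\mathbb Z\omega_0+\mathbb Z,\qquad 0<\omega_0'<1<\omega_0 .$$
The minus continued fraction of $\omega_0$ is purely periodic, say with least period $m$. It gives periodic sequences, indexed by $k\in\mathbb Z$, with
$$\omega_k=b_k-1/\omega_{k+1},\qquad b_k=\lceil\omega_k\rceil,\qquad 0<\omega_k'<1<\omega_k .$$
Put $n=rm$ and $M=z+\mathfrak b$. Define $A_k$ by $A_0=1$ and $A_{k-1}=\omega_kA_k$. Since $A_{k+1}=b_kA_k-A_{k-1}$, every pair $(A_{k-1},A_k)$ is a basis of $\mathfrak b$. So there is a unique $(x_k,y_k)\in(0,1]\times[0,1)$ with $x_kA_{k-1}+y_kA_k\in M$.

Write $B_1(x)=x-\frac12$, $B_2(x)=x^2-x+\frac16$, $\psi=\Gamma'/\Gamma$, and $\operatorname{Li}_2$ for the dilogarithm. Define
$$F(\omega,x,y)=\int_0^\infty\Big(\frac{e^{-yt}}{1-e^{-t}}-\frac1t\Big)f(\omega t,x)\,dt,\qquad f(t,x)=-\int_t^\infty\frac{e^{-xu}}{1-e^{-u}}\,du,$$
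$$\begin{aligned}P(\omega,\omega',x,y)={}&F(\omega,x,y)-F(\omega',x,y)+\operatorname{Li}_2(\omega'/\omega)-\frac{\pi^2}6\\&+\log\frac{\omega}{\omega'}\,\Big(-\psi(x)-\frac12\log(\omega-\omega')+\frac14\log\frac{\omega}{\omega'}\Big).\end{aligned}$$
Barnes' zeta function and the double sine function are
$$\zeta_2(s,\omega,t)=\sum_{p,q\ge0}(t+p\omega+q)^{-s},\qquad \mathcal S(\omega,t)=\exp\big(\zeta_2'(0,\omega,1+\omega-t)-\zeta_2'(0,\omega,t)\big).$$
Finally, put
$$X_1(\mathfrak C)=\prod_{k=1}^n\mathcal S(\omega_k,x_k\omega_k+y_k),\qquad X_2(\mathfrak C)=\prod_{k=1}^n\mathcal S(\omega_k',x_k\omega_k'+y_k).$$

**Theorem** (Yamamoto [Y1, Theorems 2.2.1, 4.1.1, 5.1.1, 5.2.3 and Remark 5.2.4]).

**(A)** $\displaystyle\lim_{s\to1}\Big(\big(\sqrt D\,N\mathfrak f\big)^s\zeta(s,\mathfrak C)-\frac{\log\eta}{s-1}\Big)=\sum_{k=1}^nP(\omega_k,\omega_k',x_k,y_k)$.

**(B)** $\displaystyle\zeta(0,\mathfrak C)=\sum_{k=1}^n\Big(B_1(x_k)B_1(y_k)+\frac{b_k}2B_2(x_k)\Big)$.

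**(C)** $\exp\big(\zeta'(0,\overline{\mathfrak C})-\zeta'(0,\mathfrak C)\big)=X_1(\mathfrak C)X_2(\mathfrak C)$.

**(D)** The numbers $X_i(\mathfrak C)$ depend only on $\mathfrak C$. If $\mathfrak f\ne O_K$, then
$$X_i(\mathfrak C\mathfrak C_i)=X_i(\mathfrak C),\qquad X_i(\mathfrak C\mathfrak C_j)=X_i(\mathfrak C)^{-1}\quad(j\ne i).$$
If $\mathfrak f=O_K$, then $X_1(\mathfrak C)=\varepsilon^{-1/2}$ and $X_2(\mathfrak C)=\varepsilon^{1/2}$ for every $\mathfrak C$.

The arXiv version of [Y1] states the inversion rule without excluding $\mathfrak f=O_K$. The last sentence of (D) shows that this exclusion, which is made in [Y2], is necessary.

### Earlier proofs

For $\mathfrak f=O_K$, parts (A) and (B) are due to Zagier [Z1, Z2]. Egami [E] simplified the proof of (A) by means of a double integral representation, and [Y1] uses his method.

Parts (B) and (C) are deduced in [Y1] from Shintani's formulas [S1, S2] for the value and derivative of a cone zeta function at $0$. For (C), correction terms are then cancelled case by case. Other proofs of Shintani's formulas are in [E] and [Ha], and Tangedal [T] has closely related results.

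Part (D) is proved in [Y1] from functional equations of $\mathcal S$ and a comparison of plus and minus continued fractions. In essence it goes back to Arakawa [A]. The simplest earlier proof I know is Yamamoto's later one [Y2], which covers all totally real fields. It uses Shintani's formulas, multiple sine functions attached to cones of every dimension, and a calculus of upper and lower closures of cones. Yalkinoglu [Ya, §5] treats such relations using Kopp's cocycle [K] and cyclic quantum dilogarithms. The recent work of Radchenko and Wheeler [RW] on Stark units quotes (C) and (D) from [Y1].

### What is new

The contribution is the proof. It uses none of the formulas of Shintani or Egami, no Mellin transform, no functional equation of $\mathcal S$, and no second continued fraction.

* For (A), we replace the tail of the series by an elementary integral. This streamlines Zagier's comparison of sums with integrals, and removes the gamma factors and the Hurwitz zeta function from the argument in [Y1].
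* For (B) and (C), one quadrature rule gives the analytic continuation and displays the singular term at the origin. That term is the same for $\mathfrak C$ and $\overline{\mathfrak C}$. So no correction term is computed and no boundary case arises.
* For (D), we write $\log X_i$ as the derivative of a single sum over $M$, weighted by a difference of two closed half-planes. Additivity is then a tautology, and no faces, closures or subdivisions of cones are needed.

Several underlying ideas are borrowed. Continuation by Euler–Maclaurin summation goes back to Mahler [M]. Hirose [Hi] observed, for normalized Shintani $L$-functions, that holomorphy in several variables removes correction terms. Opposite boundary conventions, and the cancellation of a cone against its translate by a unit, come from [Y2]. Treating cones as a cocycle, or as differences of sign functions, is familiar from [So] and [Zw].

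## 2. Cones

Let $0\ne\mu\in1+\mathfrak f$. The integral ideals of $\mathfrak C[(\mu)]$ are the ideals $\alpha\mathfrak a$, where $\alpha\in1+\mathfrak a^{-1}\mathfrak f$ has the same two signs as $\mu$. The ideal determines $\alpha$ up to a power of $\eta$. Putting $\beta=z\alpha$, we see that these ideals are the $\beta\mathfrak b^{-1}\mathfrak f$, where $\beta\in M$ has the signs of $\mu$ and is taken modulo powers of $\eta$. Note that $\eta M=M$.

Moreover, $1+(\alpha\mathfrak a)^{-1}\mathfrak f=\alpha^{-1}(1+\mathfrak a^{-1}\mathfrak f)$. Hence, whatever choices are made,
$$\text{the coset attached to }\mathfrak C[(\mu)]\text{ is }\kappa M,\text{ for some }\kappa\in K^\times\text{ with the signs of }\mu.\tag{1}$$

Embed $K$ in $\mathbb R^2$ by $\beta\mapsto(\beta,\beta')$. The sequence $A_k$ decreases and $A_k'$ increases. Periodicity gives $A_{k+m}=A_mA_k$, so $A_m\mathfrak b=\mathfrak b$ and $A_m=\varepsilon^{-j}$ for some $j\ge1$. Thus the slopes $A_k'/A_k$ increase from $0$ to $\infty$. As $k$ runs over $\mathbb Z$, the cones
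$$\{uA_{k-1}+vA_k:u>0,\ v\ge0\}\qquad\text{and}\qquad\{uA_{k-1}+vA_k:u\le0,\ v<0\}$$
therefore partition the totally positive and the totally negative quadrant, respectively.

In particular, every totally positive element of $\mathfrak b$ is a sum of $A_k$'s. No $A_k$ exceeds another in both coordinates, so the $A_k$ are exactly the coordinatewise minimal totally positive elements of $\mathfrak b$. Multiplication by $\varepsilon^{-1}$ permutes them and preserves their order, so it shifts the index by some $d\geq 1$. Then $d$ is a period of $(\omega_k)$ and $m=jd$. Hence $j=1$, and
$$A_{k+n}=A_k/\eta,\qquad \omega_1\cdots\omega_n=\eta,\qquad (x_{k+n},y_{k+n})=(x_k,y_k).$$

Write $a\wedge b=ab'-a'b$. By the recurrence for $A_k$, the quantity $A_{k-1}\wedge A_k=A_kA_k'(\omega_k-\omega_k')$ is independent of $k$. It equals $\omega_0-\omega_0'=\sqrt D\,N\mathfrak b$. So for $\beta=uA_{k-1}+vA_k\in M$ in either cone,
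$$N(\beta\mathfrak b^{-1}\mathfrak f)=\sqrt D\,N\mathfrak f\cdot Q_k(u,v),\qquad Q_k(u,v)=\frac{(\omega_ku+v)(\omega_k'u+v)}{\omega_k-\omega_k'}.$$
The points of $M$ in the two cones have coordinates $(x_k+p,y_k+q)$ and $-(1-x_k+p,1-y_k+q)$, respectively, with integers $p,q\ge0$. Therefore, for $\operatorname{Re}s>1$,
$$\big(\sqrt D\,N\mathfrak f\big)^s\zeta(s,\mathfrak C)=\sum_{k=1}^n\sum_{p,q\ge0}Q_k(x_k+p,\,y_k+q)^{-s},\tag{2}$$
$$\big(\sqrt D\,N\mathfrak f\big)^s\zeta(s,\overline{\mathfrak C})=\sum_{k=1}^n\sum_{p,q\ge0}Q_k(1-x_k+p,\,1-y_k+q)^{-s}.\tag{3}$$

## 3. Proof of (A)

Fix $k$ and drop it from the notation. Put $\delta=\omega-\omega'$ and $L=\log(\omega/\omega')$, and let $\square_{pq}=[p,p+1]\times[q,q+1]$.

The gradient of $Q^{-s}$ is homogeneous of degree $-2s-1$. So for $p\ge1$, the term $Q(x+p,y+q)^{-s}$ differs from $\iint_{\square_{pq}}Q^{-s}$ by $O\big((p+q)^{-2\operatorname{Re}s-1}\big)$, locally uniformly in $s$. Hence, for each integer $R\ge1$,
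$$\sum_{p,q\ge0}Q(x+p,y+q)^{-s}=\sum_{p=0}^{R-1}\sum_{q\ge0}Q(x+p,y+q)^{-s}+\int_R^\infty\!\!\int_0^\infty Q^{-s}\,dv\,du+E_R(s).\tag{4}$$
The first and last terms on the right are holomorphic for $\operatorname{Re}s>\frac12$, and $E_R(1)=O(1/R)$.

**The integral.** Replace $v$ by $t=(\omega'u+v)/(\omega u+v)$. Then $dv/Q=dt/(ut)$ and $Q=u^2\delta t/(1-t)^2$, so the integral equals
$$\frac1{2(s-1)}\int_{\omega'/\omega}^1\Big(\frac{(1-t)^2}{R^2\delta t}\Big)^{s-1}\frac{dt}t .$$
At $s=1$ this has residue $L/2$ and constant term
$$\int_{\omega'/\omega}^1\log\Big(\frac{1-t}{R\sqrt{\delta t}}\Big)\frac{dt}t=\operatorname{Li}_2(\omega'/\omega)-\frac{\pi^2}6+\frac{L^2}4-\frac L2\log\delta-L\log R.\tag{5}$$

**The first $R$ rows.** Put $\xi=x+p$. Partial fractions give
$$\frac1{Q(\xi,v)}=\int_0^\infty e^{-vt}\,\frac{e^{-\xi\omega't}-e^{-\xi\omega t}}{\xi}\,dt .$$
Sum over $v=y,y+1,\dots$, and subtract the integral over $v>0$, which is $L/\xi$:
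$$\sum_{q\ge0}\frac1{Q(\xi,y+q)}-\frac L\xi=\int_0^\infty\Big(\frac{e^{-yt}}{1-e^{-t}}-\frac1t\Big)\frac{e^{-\xi\omega't}-e^{-\xi\omega t}}{\xi}\,dt .$$
The factor in parentheses is bounded and $\sum_p\xi^{-2}<\infty$, so we may sum over $p$ under the integral sign. We have $f(t,x)=-\sum_{p\ge0}e^{-\xi t}/\xi$ and $\sum_{p<R}1/\xi=\log R-\psi(x)+o(1)$. Thus, as $R\to\infty$, the first term on the right of (4), taken at $s=1$, equals
$$F(\omega,x,y)-F(\omega',x,y)-L\psi(x)+L\log R+o(1).\tag{6}$$

Add (5) and (6) and let $R\to\infty$. This shows that the left side of (4) has constant term $P(\omega,\omega',x,y)$ at $s=1$. Now sum over $k$ and use (2). The residues add up to $\frac12\log(\eta/\eta')=\log\eta$, which proves (A). ∎

## 4. Proof of (B) and (C)

Let $\omega,\omega'$ be any positive real numbers, and let $(x,y)\in[0,1]^2$ be different from $(0,0)$ and $(1,1)$. For $\mathbf s=(s_1,s_2)\in\mathbb C^2$, put $w=s_1+s_2$ and
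$$H(u,v)=(\omega u+v)^{-s_1}(\omega'u+v)^{-s_2}.$$
For $\operatorname{Re}w>2$, define the absolutely convergent series
$$Z(\mathbf s)=\sum_{p,q\ge0}H(x+p,y+q),\qquad \Delta(\mathbf s)=\sum_{p,q\ge0}H(1-x+p,1-y+q)-Z(\mathbf s).$$
Note that $Z(s,0)=\zeta_2(s,\omega,x\omega+y)$. Finally, put
$$V(\omega)=\frac\omega2B_2(x)+B_1(x)B_1(y)+\frac1{2\omega}B_2(y).$$

**Lemma.** *The function $w(w-1)(w-2)Z(\mathbf s)$ extends holomorphically to $\operatorname{Re}w>-1$. The functions $Z(s,0)$ and $Z(s,s)$ are regular at $s=0$, with values $V(\omega)$ and $\frac12\big(V(\omega)+V(\omega')\big)$. The function $\Delta$ is holomorphic near the origin of $\mathbb C^2$, and*
$$\Delta(\mathbf s)=s_1\log\mathcal S(\omega,x\omega+y)+s_2\log\mathcal S(\omega',x\omega'+y)+O(|\mathbf s|^2).\tag{7}$$

*Proof.* Consider the differential operators
$$T_0=1,\qquad T_1=B_1(x)\partial_u+B_1(y)\partial_v,\qquad T_2=\tfrac12B_2(x)\partial_u^2+B_1(x)B_1(y)\partial_u\partial_v+\tfrac12B_2(y)\partial_v^2 .$$
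The rule
$$g(x,y)=\iint_{[0,1]^2}(T_0+T_1+T_2)g\;du\,dv$$
holds for all polynomials $g$ of degree at most $2$. By symmetry, it is enough to check it on $1,u,u^2,uv$. The third derivatives of $H$ are homogeneous of degree $-w-3$. So for $(p,q)\ne(0,0)$, Taylor's formula gives
$$H(x+p,y+q)-\iint_{\square_{pq}}(T_0+T_1+T_2)H=O\big((p+q)^{-\operatorname{Re}w-3}\big),$$
locally uniformly in $\mathbf s$. The sum $E(\mathbf s)$ of these differences is therefore holomorphic for $\operatorname{Re}w>-1$.

These squares fill the region $\max(u,v)\ge1$ of the quadrant. Parametrize it by $\rho\cdot(1,t)$ and $\rho\cdot(t,1)$, with $\rho\ge1$ and $0\le t\le1$. Since $T_jH$ is homogeneous of degree $-w-j$, integration in $\rho$ gives
$$Z(\mathbf s)=H(x,y)+E(\mathbf s)+\frac{c_0(\mathbf s)}{w-2}+\frac{c_1(\mathbf s)}{w-1}+\frac{c_2(\mathbf s)}w,$$
where $c_j(\mathbf s)=\int_0^1\big((T_jH)(1,t)+(T_jH)(t,1)\big)\,dt$ is entire. This proves the continuation.

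At $\mathbf s=0$ we have $H\equiv1$, so $E=0$, $c_0=2$ and $c_1=c_2=0$. Hence
$$Z(\mathbf s)-c_2(\mathbf s)/w\quad\text{is holomorphic near the origin and vanishes there.}\tag{8}$$

The operator $T_2$, and with it $c_2$, is unchanged by $(x,y)\mapsto(1-x,1-y)$. So (8) shows that $\Delta$ is holomorphic near the origin and vanishes there. Its two partial derivatives there are the coefficients in (7), by the definition of $\mathcal S$.

Finally,
$$-T_2\log(\omega u+v)=\frac{\omega V(\omega)}{(\omega u+v)^2},\qquad \int_0^1\Big(\frac1{(\omega+t)^2}+\frac1{(\omega t+1)^2}\Big)dt=\frac1\omega .$$
Thus $c_2(\mathbf s)=s_1V(\omega)+s_2V(\omega')+O(|\mathbf s|^2)$, and (8) gives the two values at $s=0$. ∎

Write $Z_k,\Delta_k,V_k$ for these functions with the data $(\omega_k,\omega_k',x_k,y_k)$. The $k$-th inner sum in (2) is $(\omega_k-\omega_k')^sZ_k(s,s)$.

**Proof of (B).** By (2) and the Lemma,
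$$\zeta(0,\mathfrak C)=\frac12\sum_{k=1}^n\big(V_k(\omega_k)+V_k(\omega_k')\big).$$
The identity $x_kA_{k-1}+y_kA_k=(b_kx_k+y_k)A_k-x_kA_{k+1}$ gives $y_{k+1}=1-x_k$, so $B_2(y_{k+1})=B_2(x_k)$. Shifting the index cyclically, we get
$$\sum_{k=1}^nV_k(\omega_k)=\sum_{k=1}^n\Big(B_1(x_k)B_1(y_k)+\frac12\Big(\omega_k+\frac1{\omega_{k+1}}\Big)B_2(x_k)\Big).$$
Here $\omega_k+1/\omega_{k+1}=b_k$. The same computation applies to the conjugates. ∎

**Proof of (C).** Subtract (2) from (3) and use (7):
$$\zeta(s,\overline{\mathfrak C})-\zeta(s,\mathfrak C)=\sum_{k=1}^n\Big(\frac{\omega_k-\omega_k'}{\sqrt D\,N\mathfrak f}\Big)^s\Delta_k(s,s)=s\log\big(X_1(\mathfrak C)X_2(\mathfrak C)\big)+O(s^2).\qquad∎$$

## 5. Proof of (D)

Fix $i\in\{1,2\}$. Put $\sigma(\beta)=\beta$ if $i=1$, and $\sigma(\beta)=\beta'$ if $i=2$. For $a\in K^\times$, let $\chi_a$ be the indicator function of the closed half-plane $\{\beta:a\wedge\beta\ge0\}$. For $a,b\in K$ with $\sigma(a),\sigma(b)>0$, define
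$$W_M(a,b;s)=\sum_{0\ne\beta\in M}\big(\chi_b(\beta)-\chi_a(\beta)\big)\,|\sigma(\beta)|^{-s}.$$
No condition is placed on the signs of $a$ and $b$ at the other embedding. Steps 1 and 2 apply to any coset $M$ of a lattice in $K$ with $\eta M=M$.

**Step 1. The series converges absolutely for $\operatorname{Re}s>2$, and its continuation vanishes at $s=0$.**

If $a\wedge b=0$, then $b/a$ is a positive rational number and every term is zero. Otherwise, by antisymmetry, we may assume $a\wedge b>0$. After multiplying $a$ and $b$ by positive integers, we may also assume that they lie in the lattice.

At $\beta=ua+vb$, the weight $\chi_b-\chi_a$ equals $\mathbf 1_{u\le0}-\mathbf 1_{v\ge0}$. This is $+1$ when $u\le0,\ v<0$, it is $-1$ when $u>0,\ v\ge0$, and it is $0$ elsewhere. Splitting $M$ into cosets of $\mathbb Za+\mathbb Zb$ therefore gives
$$W_M(a,b;s)=\sigma(b)^{-s}\sum_{(x,y)}\Delta(s,0).\tag{9}$$
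Here $(x,y)$ runs over the finitely many points of $(0,1]\times[0,1)$ with $xa+yb\in M$, and $\Delta$ is formed with $x$, $y$ and $\omega=\sigma(a/b)$. The claim follows from (7).

**Step 2. A period integral that is independent of its base point.**

Put $\lambda_M(a,b)=\frac{d}{ds}W_M(a,b;s)\big|_{s=0}$. Directly from the definition,
$$\lambda_M(a,b)+\lambda_M(b,c)=\lambda_M(a,c).\tag{10}$$
Let $\kappa\in K$ satisfy $\sigma(\kappa')>0$. Since $a\wedge(\kappa\beta)=(\kappa'a)\wedge\beta$, we have
$$W_{\kappa M}(a,b;s)=|\sigma(\kappa)|^{-s}\,W_M(\kappa'a,\kappa'b;s).$$
By Step 1, it follows that
$$\lambda_{\kappa M}(a,b)=\lambda_M(\kappa'a,\kappa'b).\tag{11}$$
Now use (10), and then (11) with $\kappa=\eta$:
$$\lambda_M(a,a/\eta)-\lambda_M(b,b/\eta)=\lambda_M(a,b)-\lambda_M(a/\eta,b/\eta)=0 .$$
So $\Lambda(M):=\lambda_M(a,a/\eta)$ does not depend on $a$. Then (11) gives
$$\Lambda(\kappa M)=\Lambda(M)\qquad\text{whenever }\sigma(\kappa')>0.\tag{12}$$

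**Step 3. Conclusion.**

Return to $M=z+\mathfrak b$. Take $a=A_0$, so that $a/\eta=A_n$. By (10), (9) and (7),
$$\Lambda(M)=\sum_{k=1}^n\lambda_M(A_{k-1},A_k)=\log X_i(\mathfrak C).$$
By (12) and (1) with $\mu=1$, this number depends only on $\mathfrak C$.

Suppose that $\mathfrak f\ne O_K$. Since $\mathfrak a$ is prime to $\mathfrak f$, we have $z\notin\mathfrak b$, so $x_0$ and $y_0$ are not both integers. Hence the line $\mathbb Qa$ misses $M$ for $a=1$ or for $a=\omega_0$. The line $\mathbb Qa/\eta$ then misses $M$ too. For $\beta\in M$ we thus have $\chi_a(-\beta)=1-\chi_a(\beta)$, and likewise for $\chi_{a/\eta}$. It follows that $\Lambda(-M)=-\Lambda(M)$. Together with (12), this gives
$$\Lambda(\kappa M)=\operatorname{sgn}\big(\sigma(\kappa')\big)\,\Lambda(M)\qquad\text{for all }\kappa\in K^\times .$$
By (1), the class $\mathfrak C\mathfrak C_j$ has coset $\kappa M$, where $\kappa$ is negative at the $j$-th embedding only. So $\sigma(\kappa')$ is positive if $j=i$ and negative if $j\ne i$. This is the signature rule.

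If $\mathfrak f=O_K$, then $\eta=\varepsilon$ and $(x_k,y_k)=(1,0)$ for all $k$. For $(x,y)=(1,0)$, cancelling common terms gives $\Delta(s,0)=(1-\omega^{-s})\zeta(s)$, where $\zeta$ is Riemann's zeta function. Since $\zeta(0)=-\frac12$, we get $\mathcal S(\omega,\omega)=\omega^{-1/2}$. The relation $\omega_1\cdots\omega_n=\varepsilon$ and its conjugate now give $X_1(\mathfrak C)=\varepsilon^{-1/2}$ and $X_2(\mathfrak C)=\varepsilon^{1/2}$. ∎
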